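\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\closest}{\textsc{closest}}
\newcommand{\smallfirst}{\textsc{small-first}}

\title{Online Matching in Geometric Random Graphs:\\ a Short Proof of the Fluid Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online maximum cardinality matching in one-dimensional bipartite geometric random graphs. Sentenac, Noiry, Lerasle, M\'enard and Perchet proved that the fraction of vertices matched by the greedy algorithm \closest\ converges to a limit described by a nonlinear partial differential equation (PDE). We give a short, self-contained proof of this theorem. A vertex that is still free separates what happens on its left from what happens on its right. It follows that the expected number of free vertices satisfies a single linear differential equation, up to a bounded error. The argument uses neither a discretization nor the differential equation method, and it also gives a rate of convergence and a closed form for the limit. We add short proofs of the two companion results of the same authors: the size of the maximum matching, and the cost of \closest\ in online metric matching.
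\end{abstract}

\section{Introduction}

In online maximum cardinality matching, one side of a bipartite graph is known in advance and the other side arrives one vertex at a time. Each arrival is either paired for good with a free neighbor or lost. The standard application is advertising, where the two sides are campaigns and users; see the survey \cite{Mehta}.

Against an adversary, greedy algorithms secure half of the optimum, and the best possible ratio is $1-1/e$ \cite{KVV}. Greedy algorithms do better on random inputs. Their performance has been computed on Erd\H{o}s--R\'enyi graphs \cite{MJ} and in the configuration model \cite{NSP}, where the edges are almost independent.

To capture correlated edges, Sentenac, Noiry, Lerasle, M\'enard and Perchet \cite{SNLMP} placed the vertices on a segment and joined those that are close. Their main theorem gives the fluid limit of \closest, the algorithm that serves each arrival with its nearest free neighbor. Their proof rounds the offline vertices to a grid, discards collisions, glues the segment into a circle, and bounds the effect of each operation. It then shows that the gaps between free vertices stay in uniformly random order, in the spirit of \cite{FMR}. The gap counts are tracked by a version of Wormald's method \cite{Wormald} in growing dimension, and a finite elements estimate removes the grid. We know of no other proof. The offline benchmark of \cite{SNLMP} has since been extended to unequal ranges in \cite{ASY}, again through a Markov chain.

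In the related problem of online metric matching, every arrival must be served and pays the distance to its partner. With an excess of offline vertices on the line, the cost of \closest\ was bounded in \cite{AALS,BFP}, and its limit was found in \cite{SNLMP}. Higher dimensions are treated in \cite{YY}.

Several of our ingredients come from earlier work. The stability of \closest\ under the insertion of a vertex appears in \cite{BFP,SNLMP}, and is used for concentration in \cite{SNLMP,YY}. Cutting the line at a place that shields one side from the other is the classical way to solve random sequential adsorption \cite{Renyi,Evans}. The result closest to our cutting lemma is Varin's product formula for the golf model \cite{Varin}, a parking process in which no arrival is lost; see also \cite{CL,Nadeau}. Our closed form uses Pollak's rotation argument for parking functions \cite{FR}, and its weights already appear in \cite{Varin}. Our contribution is to combine cutting and stability into a closed linear equation, which replaces all the steps listed above.

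\subsection{Model and Contributions}

We dilate the model of \cite{SNLMP} by a factor $n$. The graph $\mathbb{G}[n,c]$ has $n$ offline and $n$ online vertices, all independent and uniform in $[0,n]$. An offline and an online vertex are neighbors when their distance is less than $c$. The online vertices arrive in the order of their indices. Algorithm \closest\ matches each of them to its nearest free neighbor, if there is one. Ties have probability zero and are broken to the left. We write $\mu_n^*$ for the size of a maximum matching, and $\mu_n(j)$ for the number of matches made by \closest\ among the first $j$ arrivals.

Metric matching is the case $c=\infty$. Its cost $\kappa_n(j)$ is the total length of the first $j$ matches, divided by $n$ to undo the dilation.

We prove the three theorems of \cite{SNLMP}. The second is the main one.

\medskip\noindent\textsc{Theorem \ref{thm:off}} \textbf{(informal).} \emph{A maximum matching covers a fraction $c/(c+\frac12)$ of the vertices.}

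\medskip\noindent\textsc{Theorem \ref{thm:main}} \textbf{(informal).} \emph{The ratio $\mu_n(\tau n)/n$ converges to $1-\int_0^\infty f(x,\tau)\,dx$, where $f$ solves the PDE \eqref{eq:pde}.}

\medskip\noindent\textsc{Theorem \ref{thm:metric}} \textbf{(informal).} \emph{For $\tau<1$, the cost $\kappa_n(\tau n)$ converges to $\frac12\big[\frac1{1-\tau}-1\big]$.}

\medskip
In addition, our proof of Theorem \ref{thm:main} gives an error $O(\sqrt{\ln n/n})$, uniformly in $\tau$, and Proposition \ref{prop:closed} evaluates the limit explicitly.

\paragraph{Organization of the paper.} Section \ref{sec:poisson} sets up the Poisson model. Section \ref{sec:off} treats the offline problem, and the later sections do not depend on it. Section \ref{sec:closest} contains the whole proof of Theorem \ref{thm:main}, followed by the closed form and the metric case. Three computations needed only for these last two results are in Section \ref{sec:tech}.

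\subsection{Poisson instances}\label{sec:poisson}

An \emph{instance} is a finite set of offline vertices together with a finite sequence of arrivals. In the \emph{Poisson instance} on an interval $I$, the offline vertices form a Poisson process of intensity $1$ on $I$. The arrivals, recorded as pairs (position, time), form an independent Poisson process of intensity $1$ on $I\times[0,1]$. The instance \emph{at time $t$} keeps the arrivals up to time $t$. Constants in $O(\cdot)$ depend only on $c$, and those in $O_r(\cdot)$ only on $r$.

We use two textbook facts. The first is Mecke's formula \cite[Chapter 4]{LP}: if $U$ is a Poisson process of intensity $1$ on $I$ and $g\ge0$ is measurable, then
\[
\E\sum_{u\in U}g(u,U)=\int_I\E\, g(u,U\cup\{u\})\,du,\qquad
\E\sum_{\substack{u,v\in U\\u<v}}g(u,v,U)=\iint_{u<v}\E\, g(u,v,U\cup\{u,v\})\,du\,dv .
\]
The second is McDiarmid's inequality \cite{McD}: if $Z$ is a function of $m$ independent variables, and changing any one of them moves $Z$ by at most $d$, then $\Prob(|Z-\E Z|\ge a)\le2e^{-2a^2/(md^2)}$.

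\begin{lemma}[Poissonization]\label{lem:poi}
Let $\Phi$ be a measurable function of the instance that changes by at most $K$ when one offline vertex or one arrival is inserted or deleted. Let $n\ge2$ and $0\le j\le n$. Let $Z$ be the value of $\Phi$ on $\mathbb{G}[n,c]$ restricted to its first $j$ arrivals, and let $z$ be the expectation of $\Phi$ on the Poisson instance on $[0,n]$ at time $j/n$. Then
\[
\E|Z-z|\le6K\sqrt n\qquad\text{and}\qquad\Prob\big(|Z-z|>6K\sqrt{n\ln n}\big)\le 2/n^2 .
\]
\end{lemma}

\begin{proof}
Build both instances from the same two sequences of uniform points. One instance takes the first $n$ and $j$ terms. The other takes independent Poisson numbers of terms, with means $n$ and $j$. On average they differ by at most $\sqrt n+\sqrt j$ vertices, so $|\E Z-z|\le2K\sqrt n$. McDiarmid's inequality with $m\le 2n$ and $d=2K$ gives $\Prob(|Z-\E Z|\ge a)\le2e^{-a^2/(4K^2n)}$. Integrate over $a$ for the first bound, and take $a=K\sqrt{8n\ln n}$ for the second.
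\end{proof}

\section{Maximum Matching on the Line}\label{sec:off}

We use the algorithm \smallfirst\ of \cite{SNLMP}. Let $u$ and $v$ be the leftmost remaining offline and online vertices. If $|u-v|<c$, match them and remove both. Otherwise remove the smaller one. Repeat until one side is empty.

\begin{proposition}\label{prop:opt}
Algorithm \smallfirst\ builds a maximum matching.
\end{proposition}

\begin{proof}
If $|u-v|\ge c$, the smaller vertex has no remaining neighbor. If $|u-v|<c$, some maximum matching of the remaining graph contains $uv$. Indeed, a maximum matching covers at least one of $u,v$, and if it covers only one, we replace that edge by $uv$. If it contains distinct edges $uv'$ and $u'v$, then $u'-v'\le u'-v<c$ and $v'-u'\le v'-u<c$, so we may replace them by $uv$ and $u'v'$. Conclude by induction.
\end{proof}

\begin{theorem}\label{thm:off}
Let $0<c<\infty$. Then $\E\mu_n^*/n\to c/(c+\frac12)$, and with probability $1-O(1/n)$,
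\[
\mu_n^*=\frac{c}{c+\frac12}\,n+O(\sqrt{n\ln n}).
\]
\end{theorem}

\begin{proof}
One vertex changes the size of a maximum matching by at most $1$. By Lemma \ref{lem:poi}, it suffices to show that this size has mean $cn/(c+\frac12)+O(1)$ for the Poisson instance on $[0,n]$. Extend both sides to Poisson processes on $[0,\infty)$ and run \smallfirst. After $k$ steps, let $(u_k,v_k)$ be the current pair and $M_k$ the number of matches. As in \cite{SNLMP} we follow $\psi_k=u_k-v_k$, but one martingale replaces the ergodic analysis of this chain.

\emph{Step 1, a martingale.} Let $\xi,\xi'$ be independent exponential variables of mean $1$. From $x$, the chain $\psi$ moves to $x+\xi-\xi'$ if $|x|<c$, to $x-\xi$ if $x\ge c$, and to $x+\xi$ if $x\le-c$. Put
\[
h(x)=x^2\quad\text{for }|x|<c,\qquad h(x)=2c|x|-c^2+2\quad\text{for }|x|\ge c .
\]
Then $\E h(c+\xi)=c^2+2c+2=\E(c+\xi)^2$. Overshoots beyond $\pm c$ are exponential, so $h$ may be replaced by the square in the two expectations
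\[
\E h(x+\xi-\xi')=x^2+2\quad(|x|<c),\qquad \E h(c-\xi)=c^2-2c+2 .
\]
The last value equals $\E\ell(c-\xi)$, where $\ell(y)=2cy-c^2+2$ agrees with $h$ on $[c,\infty)$. For $x\ge c$, the variable $x-\xi$ conditioned to fall below $c$ has the law of $c-\xi$. Hence $\E h(x-\xi)=\E\ell(x-\xi)=h(x)-2c$. The case $x\le -c$ is symmetric. Therefore $h(\psi_k)-2M_k+2c(k-M_k)$ is a martingale. Its increments have bounded conditional first moments, because $|h(x)-h(y)|\le2c|x-y|+2$.

\emph{Step 2, stopping.} Let $T$ be the first $k$ with $\min(u_k,v_k)>n$. The $T+M_T$ vertices removed by then include all those in $[0,n]$, and they all lie in $[0,n+c]$. Thus $\E(T+M_T)=2n+O(1)$. Each of $u_T,v_T$ lies between $n$ and the first point of its process after $n+c$, so $\E h(\psi_T)=O(1)$. Optional stopping gives $\E M_T=c\,\E(T-M_T)+O(1)$. Together, these relations give $\E M_T=2cn/(1+2c)+O(1)$. Finally, by Proposition \ref{prop:opt}, $M_T$ exceeds the size of a maximum matching on $[0,n]$ by at most the number of vertices in $(n,n+c]$, whose mean is $2c$.
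\end{proof}

\section{Algorithm \closest}\label{sec:closest}

Write $\varphi(x)=\min(x,2c)$ and $(g*h)(x)=\int_0^xg(y)h(x-y)\,dy$. Integrals without bounds are over $x\in(0,\infty)$. The PDE of \cite{SNLMP} reads
\begin{equation}\label{eq:pde}
\frac{\partial f}{\partial t}=-\varphi f-\frac{\int\varphi f}{\int f}\,f+\frac{(\varphi f)*f}{\int f},\qquad f(x,0)=e^{-x}.
\end{equation}
A \emph{solution} is a continuously differentiable curve $t\mapsto f(\cdot,t)$ from $[0,1]$ to $L^1(0,\infty)$, with $\int f>0$, that satisfies \eqref{eq:pde}.

\begin{theorem}\label{thm:main}
Let $0<c<\infty$. Equation \eqref{eq:pde} has a unique solution $f$, and for every $0\le\tau\le1$,
\[
\frac{\mu_n(\lfloor\tau n\rfloor)}{n}\xrightarrow[n\to\infty]{\Prob}1-\int_0^\infty f(x,\tau)\,dx .
\]
More precisely, with probability at least $1-2/n$, the two sides differ by $O(\sqrt{\ln n/n})$ for all $\tau$ simultaneously.
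\end{theorem}

\begin{theorem}\label{thm:metric}
Let $c=\infty$. For every $0\le\tau<1$, in $L^1$ and hence in probability,
\[
\kappa_n(\lfloor\tau n\rfloor)\xrightarrow[n\to\infty]{}\frac12\left[\frac1{1-\tau}-1\right].
\]
\end{theorem}

\noindent\emph{Proof structure.} We first express the expected number of gaps of each length through the expected number of free vertices (Section \ref{sec:cut}). This gives a linear equation for the latter (Section \ref{sec:evol}). We then recognize its solution as $\int f$ (Section \ref{sec:pde}). Lemmas \ref{lem:stab}--\ref{lem:cover} hold for all $c\in(0,\infty]$.

\subsection{Graph cutting}\label{sec:cut}

Run \closest\ on the Poisson instance on $[0,L]$. Let $S_t$ be the set of free offline vertices at time $t\in[0,1]$, and let $F_t(L)=\E|S_t|$. A \emph{gap} is an interval between two consecutive points of $S_t$.

\begin{lemma}[Stability]\label{lem:stab}
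In any instance, inserting or deleting one offline vertex or one arrival changes the final set of free vertices by at most one point. In particular,
\begin{equation}\label{eq:lip}
|F_t(L)-F_t(L-x)|\le2x\qquad(0\le x\le L).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that two runs with free sets $S$ and $S\cup\{z\}$ receive the same arrival. If the second run does not pick $z$, both make the same decision. If it picks $z$, its free set becomes $S$, while the first run removes at most one point from $S$. So free sets that differ by at most one point continue to do so. Apply this from the start for an inserted offline vertex, and from just after its arrival for an inserted online vertex. For \eqref{eq:lip}, delete the vertices in $(L-x,L]$; their expected number is $(1+t)x$.
\end{proof}

The central quantity is defined on a single gap. Add two offline vertices, at $0$ and $x$, to the Poisson instance on $[0,x]$, and set
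\[
q_t(x)=\Prob\big(\text{the free set of this instance at time $t$ is exactly }\{0,x\}\big).
\]

\begin{lemma}[Cutting]\label{lem:cut}
For every measurable $h\ge0$,
\begin{equation}\label{eq:gaps}
\E\sum_{\text{gaps $J$ of }S_t}h(|J|)=\int_0^Lh(x)\,q_t(x)\,F_t(L-x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Cut an instance at an offline vertex $u$ into a left and a right instance, each keeping a copy of $u$. While $u$ is free, every arrival prefers $u$ to all vertices beyond $u$, so it makes the same choice in the whole instance as in its own half. Consequently:
\begin{equation}\label{eq:shield}
\parbox{0.85\textwidth}{\emph{$u$ is free at time $t$ if and only if it is free in both halves, and in that case the free set is the union of the free sets of the halves.}}
\end{equation}
Let $s_t(a)$ be the probability that an offline vertex added at one end of a Poisson instance of length $a$ is free at time $t$. By reflection, it does not matter which end. Poisson instances on disjoint intervals are independent, so Mecke's formula and \eqref{eq:shield} give
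\begin{equation}\label{eq:one}
F_t(L)=\int_0^Ls_t(u)\,s_t(L-u)\,du .
\end{equation}
Now add two offline vertices, at $u$ and $u+x$, and cut at both. By \eqref{eq:shield}, they bound a gap with probability $s_t(u)\,q_t(x)\,s_t(L-x-u)$. By Mecke's formula, the left side of \eqref{eq:gaps} equals
\[
\int_0^Lh(x)\,q_t(x)\int_0^{L-x}s_t(u)\,s_t(L-x-u)\,du\,dx ,
\]
and the inner integral is $F_t(L-x)$ by \eqref{eq:one}.
\end{proof}

\subsection{Analysis of \closest\ on the Poisson instance}

\subsubsection{Expected evolution}\label{sec:evol}

For $0<r<\infty$, let $A_r(S)$ be the length of the set of points of $[0,L]$ at distance less than $r$ from $S$. Define
\[
\lambda_r(t)=2r-\int_0^{2r}(2r-x)\,q_t(x)\,dx .
\]
Since $0\le q_t\le1$, we have $|\lambda_r(t)|\le2r+2r^2$.

\begin{lemma}[Covered length]\label{lem:cover}
For $L\ge2r$ and $t\in[0,1]$, we have $\E A_r(S_t)=\lambda_r(t)F_t(L)+O_r(1)$.
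\end{lemma}

\begin{proof}
The union of the intervals $(u-r,u+r)$, $u\in S_t$, has length $2r|S_t|-\sum_J(2r-|J|)^+$, where $J$ runs over the gaps. At most $2r$ of this length lies outside $[0,L]$. By \eqref{eq:gaps},
\[
\E A_r(S_t)=2rF_t(L)-\int_0^{2r}(2r-x)\,q_t(x)\,F_t(L-x)\,dx+O_r(1).
\]
By \eqref{eq:lip}, replacing $F_t(L-x)$ with $F_t(L)$ costs $O_r(1)$.
\end{proof}

\begin{proposition}[Linear equation]\label{prop:ode}
Let $c<\infty$ and $N(t)=\exp\big(-\int_0^t\lambda_c(s)\,ds\big)$. For $L\ge2c$ and $t\in[0,1]$,
\[
F_t(L)=N(t)L+O(1).
\]
\end{proposition}

\begin{proof}
An arrival is matched exactly when it lands at distance less than $c$ from a free vertex. Hence $F_t(L)=L-\int_0^t\E A_c(S_s)\,ds$. By Lemma \ref{lem:cover}, for almost every $t$,
\[
\frac{d}{dt}F_t(L)=-\lambda_c(t)F_t(L)+O(1).
\]
As $\lambda_c$ is bounded, $F_t(L)/N(t)$ has derivative $O(1)$. It equals $L$ at $t=0$.
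\end{proof}

\subsubsection{Relation to the differential equation}\label{sec:pde}

\paragraph{Maximum cardinality matching.} It remains to identify $N$.

\begin{lemma}[Solution of the PDE]\label{lem:pde}
Let $c<\infty$. Then $\int q_t=1$, and $f(x,t)=N(t)\,q_t(x)$ is the unique solution of \eqref{eq:pde}.
\end{lemma}

\begin{proof}
\emph{Total mass.} The number of gaps is $(|S_t|-1)^+$. So \eqref{eq:gaps} with $h=1$ and Proposition \ref{prop:ode} give
\[
\int_0^Lq_t(x)\,\frac{F_t(L-x)}{L}\,dx\xrightarrow[L\to\infty]{}N(t).
\]
The fraction lies in $[0,1]$ and tends to $N(t)>0$ for each $x$. By Fatou's lemma $q_t$ is integrable, and then by dominated convergence $\int q_t=1$.

\emph{Evolution.} Consider the instance that defines $q_t(x)$. Given its offline vertices, the free set is a finite Markov chain. It leaves the state $\{0,x\}$ at rate $\varphi(x)$. It enters that state only from the states $\{0,y,x\}$, at rate $\frac12(\varphi(y)+\varphi(x-y))$. By \eqref{eq:shield} and Mecke's formula, the probability of being in such a state with $y\in dy$ is $q_t(y)q_t(x-y)\,dy$. Average the forward equation over the offline vertices and use the symmetry $y\leftrightarrow x-y$. Since $q_0(x)=e^{-x}$, we get
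\[
q_t(x)=e^{-x}+\int_0^t\big[-\varphi q_s+(\varphi q_s)*q_s\big](x)\,ds .
\]
The bracket has $L^1$ norm at most $4c$. So $t\mapsto q_t$ is continuous in $L^1$, the bracket is then continuous too, and $t\mapsto q_t$ is continuously differentiable. From $\int q_t=1$ we obtain $\int f=N$ and $\lambda_c=\int\varphi q_t=\int\varphi f/\int f$. Therefore
\[
\frac{\partial f}{\partial t}=N\big[-\varphi q_t-\lambda_c\,q_t+(\varphi q_t)*q_t\big],
\]
which is \eqref{eq:pde}.

\emph{Uniqueness.} Since $\varphi$ is bounded and $\|g*h\|_1\le\|g\|_1\|h\|_1$, the right side of \eqref{eq:pde} is locally Lipschitz on the open set $\{g\in L^1:\int g>0\}$. Gronwall's inequality gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:stab}, Lemma \ref{lem:poi} applies with $K=1$ to the number of free vertices. Take a union bound over $1\le j\le n$. With probability at least $1-2/n$, for all such $j$,
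\[
n-\mu_n(j)=F_{j/n}(n)+O(\sqrt{n\ln n})=nN(j/n)+O(\sqrt{n\ln n}),
\]
where the second equality is Proposition \ref{prop:ode}. The case $j=0$ is trivial. The function $N$ is Lipschitz, and $N(\tau)=\int_0^\infty f(x,\tau)\,dx$ by Lemma \ref{lem:pde}.
\end{proof}

\paragraph{A closed form.} The rate $\lambda_c$ involves only gaps shorter than $2c$, and in such gaps no arrival is lost. This makes the limit explicit.

\begin{proposition}\label{prop:closed}
Let $c\in(0,\infty]$. For finite $x\le2c$, we have $q_t(x)=b_t(x)$, where
\[
b_t(x)=e^{-(1+t)x}\sum_{k\ge0}\frac{t^kx^{2k}}{k!\,(k+1)!}.
\]
Consequently, the limit in Theorem \ref{thm:main} equals
\[
1-\exp\left(-2c\tau+\int_0^\tau\!\!\int_0^{2c}(2c-x)\,b_t(x)\,dx\,dt\right).
\]
\end{proposition}

The proof is in Section \ref{sec:pfclosed}. Taking $\tau=1$ and dividing by $c/(c+\frac12)$ gives the asymptotic competitive ratio of \closest. The function $b_t$ is classical. It is the density of the busy period of an M/M/1 queue with arrival rate $t$ and service rate $1$, and it also appears in the solution of Smoluchowski's equation with additive kernel (see \cite{Aldous}). We use neither fact.

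\paragraph{Metric matching.} Let $c=\infty$, so that $q_t=b_t$ everywhere. Let $D_j$ be the length of the $j$th match in $\mathbb{G}[n,\infty]$. We need two more lemmas, proved in Sections \ref{sec:pfmom} and \ref{sec:pftail}. The second follows the counting argument of \cite{BFP}, which is also used in \cite{SNLMP}.

\begin{lemma}[Moments]\label{lem:mom}
For $0\le t<1$, the function $b_t$ is the density of a random variable $B_t$ with $\E B_t=(1-t)^{-1}$ and $\E B_t^2=2(1-t)^{-3}$.
\end{lemma}

\begin{lemma}[Long edges]\label{lem:tail}
For $0<\tau<1$, there is an integrable function $\varepsilon$ on $(0,\infty)$ such that $\Prob(D_j\ge r)\le\varepsilon(r)$ for all $n$, all $j\le\tau n$ and all $r>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
We may assume $\tau>0$. Write
\[
\kappa_n(\lfloor\tau n\rfloor)=\int_0^\infty Z_n(r)\,dr,\qquad Z_n(r)=\frac1n\,\#\{j\le\tau n:D_j\ge r\}.
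\]
Fix $r$, and let $S^{(j)}$ be the free set of $\mathbb{G}[n,\infty]$ after $j$ arrivals. Given the offline vertices and these arrivals, the event $D_{j+1}\ge r$ has probability $p_j=1-A_r(S^{(j)})/n$. Martingale increments are orthogonal, so $Z_n(r)-\frac1n\sum_{j<\lfloor\tau n\rfloor}p_j$ has second moment at most $1/n$.

By Lemma \ref{lem:stab}, Lemma \ref{lem:poi} applies to $|S^{(j)}|=n-j$ with $K=1$, and to $A_r(S^{(j)})$ with $K=2r$. The first application gives $F_{j/n}(n)=n-j+O(\sqrt n)$. The second, together with Lemma \ref{lem:cover}, then gives
\[
\E\big|p_j-1+(1-j/n)\,\lambda_r(j/n)\big|=O_r(n^{-1/2}).
\]
The function $\lambda_r$ is continuous, so the Riemann sums converge and $Z_n(r)$ tends in $L^1$ to
\[
z(r)=\int_0^\tau\big[1-(1-t)\lambda_r(t)\big]\,dt=\int_0^\tau(1-t)\,\E(B_t-2r)^+\,dt .
\]
Here we used $\lambda_r(t)=\E\min(B_t,2r)$ and $(1-t)\E B_t=1$.

By Lemma \ref{lem:tail}, $\E Z_n(r)\le\varepsilon(r)$, and hence $z(r)\le\varepsilon(r)$. Dominated convergence gives $\int_0^\infty\E|Z_n(r)-z(r)|\,dr\to0$. The cost therefore converges in $L^1$ to
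\[
\int_0^\infty z(r)\,dr=\int_0^\tau(1-t)\,\frac{\E B_t^2}{4}\,dt=\int_0^\tau\frac{dt}{2(1-t)^2}=\frac12\left[\frac1{1-\tau}-1\right].\qedhere
\]
\end{proof}

\section{Technical Steps for the Closed Form and the Metric Case}\label{sec:tech}

\subsection{Proof of Proposition \ref{prop:closed}}\label{sec:pfclosed}

Let $x\le2c$. While $0$ and $x$ are both free, almost surely every arrival in $[0,x]$ is matched. So the event defining $q_t(x)$ requires the number of arrivals to equal the number of offline vertices in $(0,x)$. Condition on both numbers being $k$.

Identify $0$ with $x$. This gives a circle with $k+1$ offline vertices, on which we match each of the $k$ arrivals to the nearest free vertex. The runs on the circle and on the segment agree as long as the glued vertex is free. Our event thus says that the glued vertex is the only survivor on the circle. An independent uniform rotation does not change which vertex survives, and it makes all $2k+1$ positions independent and uniform. By symmetry, the event has conditional probability $1/(k+1)$. Therefore
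\[
q_t(x)=\sum_{k\ge0}e^{-x}\frac{x^k}{k!}\cdot e^{-tx}\frac{(tx)^k}{k!}\cdot\frac1{k+1}=b_t(x).
\]
The formula for the limit $1-N(\tau)$ follows from the definitions of $N$ and $\lambda_c$.\qed

\subsection{Proof of Lemma \ref{lem:mom}}\label{sec:pfmom}

Let $s>-(1-\sqrt t)^2$ and $w=1+t+s$, so that $w>2\sqrt t$. Integrate term by term and use the generating function of the Catalan numbers:
\[
\int_0^\infty e^{-sx}b_t(x)\,dx=\sum_{k\ge0}\frac{(2k)!}{k!\,(k+1)!}\,\frac{t^k}{w^{2k+1}}=\frac{2}{w+\sqrt{w^2-4t}} .
\]
Near $s=0$ this equals $1-s/(1-t)+s^2/(1-t)^3+O(s^3)$, with a constant depending on $t$. The three coefficients give the total mass and the two moments.\qed

\subsection{Proof of Lemma \ref{lem:tail}}\label{sec:pftail}

Condition on the position $y$ of the $j$th arrival. Let $(a,b)$ be the component of $(0,n)\setminus S^{(j-1)}$ that contains $y$. At least one of its endpoints is a free vertex, so $b-a\ge D_j$. All the offline vertices in $(a,b)$ have been matched. Their partners also lie in $(a,b)$, because a match never jumps over a free vertex.

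Round $a$ down and $b$ up. If $D_j\ge r$, we obtain an interval $[k,k+m]\subseteq[0,n]$ that contains $y$, has integer endpoints and length $m\ge r$, and satisfies $V\ge U$. Here $V$ counts the earlier arrivals in $[k,k+m]$, and $U$ counts the offline vertices in $(k+1,k+m-1)$.

For a fixed such interval with $m\ge2$, the variables $V$ and $U$ are independent and binomial, with $\E V\le\tau m$ and $\E U=m-2$. With $\theta=\tau^{-1/2}$ and $\gamma=(1-\sqrt\tau)^2$,
\[
\Prob(V\ge U)\le\E\,\theta^{V-U}\le\exp\big(\tau m(\theta-1)-(m-2)(1-1/\theta)\big)\le e^{2-\gamma m}.
\]
The final bound is trivial for $m=1$. At most $m+1$ of these intervals have length $m$ and contain $y$. So we may take $\varepsilon(r)=\sum_{m\ge r}(m+1)e^{2-\gamma m}$, which is integrable.\qed

\end{document}
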